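\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{question}[equation]{Question}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\setlist[enumerate]{label=(\roman*)}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\err}{\mathfrak e}
\newcommand{\uu}{\mathbf u}
\newcommand{\ww}{\mathbf w}
\newcommand{\dirac}{\boldsymbol\delta}

\begin{document}

\title[Minimal surfaces spanning a great circle]{Minimal Surfaces of Euler Number Zero Spanning a Great Circle in the 3-Sphere}
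\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct by linearized doubling two families of compact minimal surfaces in the round 3-sphere whose boundary is a great circle. The surfaces in the first family are embedded and nonorientable and have Euler number zero, which disproves a conjecture of Bernstein and Ketover. Those in the second are immersed and orientable, with infinitely many of each genus $g\ge2$, which answers a question of the same authors.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{The general framework}
Fix a great circle $\Ccal$ in the round sphere $\Sph^3\subset\R^4$. A compact connected immersed surface \emph{spans} $\Ccal$ if its boundary is mapped diffeomorphically onto $\Ccal$. Its inward conormal then maps $\Ccal$ to the unit circle of the plane orthogonal to $\Ccal$. The degree of this map is the \emph{Euler number} of the surface. Up to a choice of sign, it is the linking number of $\Ccal$ with a parallel curve on the surface. Cones over minimal surfaces spanning $\Ccal$ model the boundary singularities of minimal hypersurfaces in dimension four.

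The obvious minimal surfaces spanning $\Ccal$ are the hemispheres. They are the only disks, by Schwarz reflection and Almgren's theorem \cite{Al}; see also \cite{Lo}. Hardt and Simon \cite{HS} showed in their work on boundary regularity that they are also the only embedded orientable examples. Half of one of Lawson's Klein bottles \cite{La} is an embedded M\"obius band spanning $\Ccal$, with Euler number $\pm2$. Bernstein and Ketover \cite{BK1,BK2,BK3} have recently studied this band and embedded nonorientable examples of higher genus.

An embedded orientable surface has Euler number zero. Bernstein and Ketover proposed that this weaker property suffices for the Hardt--Simon theorem, and they asked whether embeddedness is needed.

\begin{conjecture}[{\cite[Conjecture 7.5]{BK1}}]\label{Cbk}
No embedded nonorientable minimal surface spanning $\Ccal$ has Euler number zero.
\end{conjecture}

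\begin{question}[{\cite[Question 8.4]{BK2}}]\label{Qbk}
Is $\Ccal$ spanned by an immersed orientable minimal surface other than a hemisphere?
\end{question}

We show that the conjecture is false and that the answer to the question is yes.

\subsection*{Brief discussion of the results}
In Theorem \ref{Temb} we construct, for every large integer $m$, an embedded nonorientable minimal surface which spans $\Ccal$ and has Euler number zero and $8m-4$ cross-caps. It resembles two copies of a great sphere containing $\Ccal$, with a copy of the northern hemisphere inserted between them. Along a northern parallel circle, catenoidal bridges join the hemisphere alternately to the upper and the lower sphere. Along a southern parallel circle they join the two spheres to each other. A loop through one bridge of each kind reverses orientation, while the conormal along $\Ccal$ is almost constant.

In Theorem \ref{Timm} we construct, for every $g\ge2$, infinitely many immersed orientable minimal surfaces of genus $g$ spanning $\Ccal$. Here $g+1$ necklaces of great spheres issue from a hemisphere. The spheres of each necklace turn slowly, and after half a turn all the necklaces end on a common great sphere. Genus one is therefore the only case of Question \ref{Qbk} that we leave open.

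\subsection*{Outline of strategy and main ideas}
The starting point is the construction of free boundary minimal annuli by Kapouleas and McGrath \cite{KM}. They join slightly tilted totally geodesic pieces by small catenoidal bridges, and they determine the size of a bridge from a singular solution of the Jacobi equation on half of such a piece. These \emph{linearized doubling} (LD) solutions were introduced by Kapouleas \cite{K17}, who used them to double a great sphere along two parallel circles. We use LD solutions on a hemisphere with Dirichlet data, coupled to LD solutions on any number of great spheres.

The mismatch, the obstruction space, the tilted bridges and the weights follow \cite{K17,KMgen,KM}. The theorems there do not cover our configurations, so we prove the gluing result that we need. Alternating bridges on a middle sheet appear in \cite{KW,Wi}. Our necklaces resemble Otsuki's tori \cite{Ot}. Necklaces of spheres were used in \cite{K91} to span a circle by surfaces of constant mean curvature, and in \cite{HK} to construct special Lagrangian cones.

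Each family has its own difficulty. In the first, the northern and southern bridges obey different matching laws, and no symmetry exchanges them. The limiting equations nevertheless have a unique nondegenerate solution. In the second, the number of spheres grows so fast that the errors in their balancing conditions cannot be summed. We instead compare the exact flux, in the sense of \cite{KKS}, through each bridge with the flux through the first bridge of its necklace. In this form the errors do not accumulate.

\subsection*{Organization of the presentation}
Section 2 fixes notation. Section 3 treats LD solutions and Section 4 the initial surfaces. We solve the linearized equation in Section 5, reduce the problem to finitely many equations in Section 6, and solve these in Section 7. The Appendix contains two computations on the cylinder.

\section{Notation and Conventions}

Let $e_1,\dots,e_4$ be the standard basis of $\R^4$, and set
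\[
\Ccal=\Sph^3\cap\{x_3=x_4=0\},\qquad \Sigma_0=\Sph^3\cap\{x_4=0,\ x_3\ge0\}.
\]
A \emph{sheet} is either a great sphere $\Sph^3\cap n^\perp$ with a chosen unit normal $n$, or the hemisphere $\Sigma_0$ with $n=e_4$. The \emph{graph} of a function $u$ over a domain in a sheet is parametrized by $x\mapsto x\cos u+n\sin u$. The Jacobi operator of a sheet is $\Lcal=\Delta+2$, with the Dirichlet condition in the case of $\Sigma_0$. Its kernel consists of the functions $a\cdot x$ with $a\in\Kcal$, where $\Kcal=n^\perp$ for a sphere and $\Kcal=\R e_3$ for $\Sigma_0$.

Our surfaces may be one-sided. Normal variations and mean curvatures are sections of the normal bundle, which we write as functions after choosing a local unit normal. On a graph we always choose the normal close to $n$. The sign of the mean curvature is such that its linearization is $\Lcal_M=\Delta+|A|^2+2$.

We fix a smooth $\psi:\R\to[0,1]$ with $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[2,\infty)$.

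\begin{convention}[Constants]
A number $K\ge1$ is fixed, and $\tau>0$ is as small as needed in terms of $K$. We put
\[
\Lambda=|\log\tau|,\qquad \delta=\tau^{1/3}.
\]
Constants $C$ depend only on $K$ and on the number of derivatives being estimated. In particular they do not depend on the number of sheets. We write $A\lesssim B$ for $A\le\Lambda^CB$. Such a loss is absorbed by any positive power of $\tau$.
\end{convention}

\begin{definition}[Weighted norms]
On a surface with a scale function $\rho>0$, let $B_x$ be the ball of radius $\rho(x)/100$ about $x$, with lengths divided by $\rho(x)$. We set
\[
\|u\|_{k,\gamma}=\sup_x\rho(x)^{-\gamma}\|u\|_{C^{k,1/2}(B_x)}.
\]
We write $u=O_*(f)$ if $\rho^k|\nabla^ku|\lesssim f$ for each $k\ge0$. Only finitely many $k$ are used.
\end{definition}

On a great sphere let $\Gamma$ be the operator which inverts $\Lcal$ on the orthogonal complement of the kernel and vanishes on the kernel. On $\Sigma_0$ define $\Gamma$ by odd reflection. In both cases $\Lcal\Gamma E=E$ when $E$ is orthogonal to the kernel, and the integral kernel of $\Gamma$ satisfies the standard bounds
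\begin{equation}\label{Egreen}
|\Gamma(x,y)|\le C(1+|\log d(x,y)|),\qquad |\nabla_x^k\Gamma(x,y)|\le C\,d(x,y)^{-k}\quad(k\ge1).
\end{equation}

\section{LD solutions}

\subsection*{Configurations and LD solutions}

\begin{definition}[Configurations]\label{dconf}
A \emph{configuration} consists of the following data.
\begin{enumerate}
\item Finitely many sheets $\Sigma_v$, with normals $n_v$ and spaces $\Kcal_v$, exactly one of which is $\Sigma_0$. We regard them as disjoint surfaces, even when their images coincide.
\item Finitely many \emph{bridges} $b$. Each has a lower sheet $\Sigma_b^-$ and a different upper sheet $\Sigma_b^+$, with normals $n_b^\pm$, points $p_b^\pm\in\Sigma_b^\pm$, and a size $\tau_b$. We require
\[
\tau/K\le\tau_b\le K\tau,\qquad |n_b^+-n_b^-|\le K\Lambda\tau,\qquad p_b^+=R_bp_b^-.
\]
Here $R_b$ is the rotation in the plane of $n_b^\pm$ taking $n_b^-$ to $n_b^+$, or the identity if these agree.
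\item A number $r\in[1/(K\Lambda),1/100]$ such that the points $p_b^\pm$ on any one sheet are at distance at least $10r$ from each other and from the boundary of the sheet. We denote the set of these points on $\Sigma_v$ by $L_v$ and assume that it is nonempty.
\end{enumerate}
\end{definition}

Let $D_b$ be the orthogonal projection of $n_b^--n_b^+$ to $(n_b^-)^\perp$. For $p=p_b^\pm$ put $\tau_p=\pm\tau_b$. Let $d_p$ and $d_v$ be the distances in $\Sigma_v$ from $p$ and from $L_v$. We use $d_v$ as the scale function on $\Sigma_v$. Note that $|L_v|\lesssim1$.

Set $\chi_v=1-\psi(d_v/r)$ and define $B_v:\Kcal_v\to\Kcal_v$ by
\[
B_va\cdot a'=\int_{\Sigma_v}\chi_v\,(a\cdot x)(a'\cdot x).
\]
By \ref{dconf}(iii), $\chi_v=1$ on at least four fifths of $\Sigma_v$. Hence $B_v$ and its inverse are bounded by absolute constants. The \emph{force} $f_v$ on $\Sigma_v$ is the orthogonal projection of $\sum_{p\in L_v}\tau_pp$ to $\Kcal_v$.

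\begin{definition}[LD solutions]\label{dLD}
An \emph{LD solution} on a configuration is a collection of functions $\varphi_v$ on $\Sigma_v\setminus L_v$ which vanish on $\partial\Sigma_v$, satisfy $\|\varphi_v\|_{L^1}\le K\Lambda\tau$, and solve
\begin{equation}\label{ELD}
\Lcal\varphi_v=2\pi\sum_{p\in L_v}\tau_p\dirac_p-\chi_v\,a_v\cdot x,\qquad a_v:=2\pi B_v^{-1}f_v,
\end{equation}
where $\dirac_p$ is the Dirac mass at $p$.
\end{definition}

The choice of $a_v$ makes the right side of \eqref{ELD} orthogonal to the kernel.

\subsection*{Mismatch}

\begin{lemma}[Expansion of LD solutions]\label{Lexp}
We have $\varphi_v=O_*(\tau)$ on $\{d_v\ge\tau\}$. For each $p=p_b^\pm\in L_v$ there is a unique $J_b^\pm\in n_v^\perp$ such that
\[
\varphi_v-\tau_p\log(2d_p/\tau_b)-J_b^\pm\cdot x
\]
is $o(d_p)$ at $p$. This function is $O_*(\tau d_p^2)$ on $\{\tau\le d_p\le r/2\}$, and $|J_b^\pm|\lesssim\tau$.
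\end{lemma}

\begin{proof}
Apply $\Gamma$ to the right side of \eqref{ELD}. The result differs from $\varphi_v$ by an element of the kernel, which is $\lesssim\tau$ by the $L^1$ bound. The first claim now follows from \eqref{Egreen} and elliptic estimates for the smooth term.

The function $G_p=\cos d_p\,\log(2\tan\frac{d_p}2)+1-\cos d_p$ solves $\Lcal G_p=2\pi\dirac_p$ near $p$. It equals $\log d_p+O(d_p^2|\log d_p|)$, with corresponding bounds on derivatives. Thus $\varphi_v-\tau_pG_p$ solves $\Lcal u=0$ on $\{d_p<r\}$, and its derivatives on $\{d_p\le r/2\}$ are $\lesssim\tau$. Every $1$-jet at $p$ is the jet of $J\cdot x$ for exactly one $J\in n_v^\perp$, so Taylor's theorem gives the remaining claims.
\end{proof}

\begin{definition}[Mismatch]\label{dmis}
The \emph{mismatch} at $b$ is
\[
\Mcal_b=R_b^{-1}J_b^++D_b-J_b^-\ \in(n_b^-)^\perp .
\]
\end{definition}

\subsection*{The obstruction space}

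\begin{definition}[The obstruction space]\label{dobs}
An element $w$ of $\mathcal W$ is a list of vectors $c_v\in\Kcal_v$ and $c_p\in n_v^\perp$, for all $v$ and all $p\in L_v$. Its norm $|w|$ is the largest of their lengths. We also write $w$ for the function given on $\Sigma_v$ by
\[
\chi_v\,c_v\cdot x+\sum_{p\in L_v}\Lcal\big(\psi(d_p/r)\,c_p\cdot x\big).
\]
This function vanishes on $\{d_v\le r\}$.
\end{definition}

A \emph{symmetry} is an element of $O(4)$, together with a permutation of the sheets and bridges, which preserves all the data. If all the normals are equal, we also allow it to reverse them. In that case it exchanges upper and lower sheets, and height functions such as $\varphi_v$ and $J_b^\pm\cdot x$ change sign. All constructions below commute with symmetries.

\section{The initial surfaces}

\subsection*{Catenoidal bridges}
Fix a configuration, an LD solution, and vectors $\zeta_b\in(n_b^-)^\perp$ with $|\zeta_b|\le\tau$. Put
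\begin{equation}\label{Emu}
A_b=J_b^-+\tfrac12\Mcal_b+\zeta_b,\qquad
\mu_{p_b^-}=-\tfrac12\Mcal_b-\zeta_b,\qquad
\mu_{p_b^+}=R_b(\tfrac12\Mcal_b-\zeta_b).
\end{equation}
These vectors are $\lesssim\tau$, and
\begin{equation}\label{Ematch}
J_b^--\mu_{p_b^-}=A_b,\qquad J_b^+-\mu_{p_b^+}=R_b(A_b-D_b).
\end{equation}
We modify the LD solution by setting
\[
\overline\varphi_v=\varphi_v-\sum_{p\in L_v}\psi(d_p/r)\,\mu_p\cdot x .
\]

\begin{definition}[Catenoids]\label{dcat}
Near $p=p_b^-$ use the coordinates $(y,z)\in T_p\Sigma_b^-\times\R$ for the point $\cos z\,\exp_py+\sin z\,n_b^-$. In these coordinates let $\mathbb K_b$ be the Euclidean catenoid whose waist has radius $\tau_b$ and center $(0,A_b\cdot p)$ and lies in the plane $z=A_b\cdot(p+y)$.
\end{definition}

In standard conformal coordinates $(s,\theta)$, the Euclidean metric of $\mathbb K_b$ is $\rho^2(ds^2+d\theta^2)$ with $\rho=\tau_b\cosh s$. Its Euclidean Jacobi operator is $\Lcal_b=\rho^{-2}\widehat\Lcal$, where
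\begin{equation}\label{ELhat}
\widehat\Lcal=\partial_s^2+\partial_\theta^2+2\sech^2s .
\end{equation}

\begin{lemma}[The ends of the catenoids]\label{Lends}
Let $p=p_b^\pm\in L_v$. Over $\{\delta^2/2\le d_p\le9\delta\}\subset\Sigma_v$, the upper or lower end of $\mathbb K_b$, respectively, is the graph of a function $u_p=O_*(\tau)$. On $\{\delta\le d_p\le9\delta\}$ we have $u_p-\overline\varphi_v=O_*(\tau\delta^2)$.
\end{lemma}

\begin{proof}
Write $d=|y|$. Before the catenoid is tilted and translated, its ends are the graphs of
\[
\pm\tau_b\operatorname{arccosh}(d/\tau_b)=\pm\tau_b\log(2d/\tau_b)+O_*(\tau^3d^{-2}).
\]
Tilting a graph of height $O_*(\tau)$ through an angle $\lesssim\tau$ moves its points horizontally by $O_*(\tau^2)$. Its slope is $O_*(\tau/d)$, so the result is again a graph, and the height changes by the linear function of the tilt plus $O_*(\tau^3/d)$. Since $A_b\cdot\exp_{p_b^-}y=A_b\cdot(p_b^-+y)+O_*(\tau d^2)$, the two ends are the graphs over $\Sigma_b^-$ of
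\[
u=\pm\tau_b\log(2d/\tau_b)+A_b\cdot x+O_*(\tau d^2+\tau^3d^{-2}).
\]

To describe the upper end over $\Sigma_b^+$, apply $R_b^{-1}$ to it. The horizontal displacement is again $O_*(\tau^2)$, and the sine of the new height is
\[
(x\cos u+n_b^-\sin u)\cdot n_b^+=u-D_b\cdot x+O_*(\tau^3).
\]
So the same formula holds over $\Sigma_b^+$ with $R_b(A_b-D_b)$ in place of $A_b$. We conclude by \eqref{Ematch}, Lemma \ref{Lexp} and the inequality $\tau^3\delta^{-2}\le\tau\delta^2$.
\end{proof}

\subsection*{Definition and estimates}

\begin{definition}[Initial surfaces]\label{dinit}
Over $\{d_v\ge4\delta\}\subset\Sigma_v$ take the graph of the function which equals
\[
\overline\varphi_v+\psi\big(d_p/(4\delta)\big)(u_p-\overline\varphi_v)
\]
on $\{d_p\le8\delta\}$, for each $p\in L_v$, and equals $\overline\varphi_v$ elsewhere. For each $b$ join the boundary circles around $p_b^\pm$ by the part $M_b$ of $\mathbb K_b$ between them. The resulting smooth immersed surface $M$ is the \emph{initial surface}. Its boundary is $\Ccal$.
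\end{definition}

On $M$ we use the scale $\rho=\tau_b\cosh s$ on $M_b$ and $\rho=d_v$ elsewhere. By Lemma \ref{Lends} a region $M_v\subset M$ is a graph over $\{d_v\ge\delta^2/2\}$, and we identify it with that domain. There $\rho/d_v$ is close to $1$, and the weighted norms of $M$ and $\Sigma_v$ are uniformly equivalent. In particular the elements of $\mathcal W$ define sections on $M$.

\begin{lemma}[Estimates on $M$]\label{LM}
The rescaled balls $B_x\subset M$ have uniformly bounded geometry, and the following hold.
\begin{enumerate}
\item If $u$ is supported in $M_b$, then $\|(\Lcal_M-\Lcal_b)u\|_{0,-1/2}\lesssim\delta\|u\|_{2,3/2}$.
\item If $u$ is supported in $M_v$, then $\|(\Lcal_M-\Lcal)u\|_{0,-1/2}\lesssim\delta\|u\|_{2,3/2}$.
\item Let $w_0\in\mathcal W$ have the entries $-a_v$ and $-\mu_p$. The mean curvature of $M$ satisfies $\|H-w_0\|_{0,-1/2}\lesssim\tau^{7/6}$.
\end{enumerate}
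\end{lemma}

\begin{proof}
In the coordinates of \ref{dcat} the metric of $\Sph^3$ is $\cos^2z\,g_\Sigma+dz^2$, which is Euclidean up to $O(|y|^2+z^2)$. On $M_b$ we have $z=O_*(\tau)$ and $|y|\le2\rho\le10\delta$. After rescaling by $\rho^{-1}$, therefore, $M_b$ is a piece of a catenoid of bounded curvature, in a metric whose $C^k$ distance from the Euclidean one is $\lesssim\delta^2$. After the same rescaling $M_v$ is the graph of a function with $C^k$ norm $\lesssim\tau/\delta^2=\delta$. This proves the first assertion, (i) and (ii).

For (iii), consider first $M_b$. Let $X$ be a parametrization, $h$ the metric induced from $\Sph^3$, and $N$ and $A^0$ the Euclidean unit normal and second fundamental form. Up to a factor close to $1$,
\[
H=h^{\alpha\beta}\big(A^0_{\alpha\beta}+N_k\Gamma^k_{ij}X^i_\alpha X^j_\beta\big),
\]
where $\Gamma^k_{ij}$ are the ambient Christoffel symbols. The tensor $A^0=O_*(\tau\rho^{-2})$ is trace free in the Euclidean metric, so the first term is $O_*((\rho^2+\tau^2)\tau\rho^{-2})=O_*(\tau)$. The symbols with three horizontal indices are $O(|y|)$, and they are paired with the horizontal part of $N$, which is $O_*(\tau/\rho)$. All other symbols are $O(|z|)$. Thus $H=O_*(\tau)$ on $M_b$.

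The rest of $M$ consists of graphs of functions $u=O_*(\tau)$. By rescaling, $H=\Lcal u+O_*(\tau^2\rho^{-3})$ there. We have $\Lcal u=w_0$ where $d_v\ge8\delta$. Where $4\delta\le d_v\le8\delta$ we have $w_0=0$, and $\Lcal u=O_*(\tau)$ by Lemma \ref{Lends}. Altogether
\[
\|H-w_0\|_{0,-1/2}\lesssim\tau\delta^{1/2}+\tau^2\delta^{-5/2}=2\tau^{7/6}.\qedhere
\]
\end{proof}

\section{The linearized equation on the initial surfaces}

\subsection*{The model problem on a sheet}

\begin{lemma}[Solvability on a sheet]\label{Lsheet}
Suppose that $E$ is a function on $\Sigma_v$ with $\|E\|_{0,-1/2}\le1$ which vanishes on $\{d_v\le\delta/2\}$. There are $u$ and $w\in\mathcal W$, depending linearly on $E$, such that
\begin{enumerate}
\item $\Lcal u=E+w$ on $\Sigma_v$, and $u=0$ on $\partial\Sigma_v$;
\item $\|u\|_{2,3/2}+|w|\lesssim1$;
\item $u=O_*(\delta^{-1/2}d_v^2)$ on $\{d_v\le\delta/4\}$.
\end{enumerate}
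\end{lemma}

\begin{proof}
Choose $c_v\in\Kcal_v$ so that $E'=E+\chi_v\,c_v\cdot x$ is orthogonal to the kernel, and let $u'=\Gamma E'$. Since $|E|\le\sum_pd_p^{-1/2}$, the integral of $|E'|$ over any ball of radius $t$ is $\lesssim t^{3/2}$. Summing \eqref{Egreen} over dyadic annuli gives $|u'|+|\nabla u'|\lesssim1$. For two points at distance $t$ the same summation gives
\[
|\nabla u'(x)-\nabla u'(x')|\lesssim\sum_{2^j\le4t}2^{-j}2^{3j/2}+\sum_{2^j\ge t}t\,2^{-2j}2^{3j/2}\lesssim t^{1/2}.
\]

For $p\in L_v$ choose $c_p$ so that $u'+c_p\cdot x$ and its gradient vanish at $p$, and set $u=u'+\sum_p\psi(d_p/r)\,c_p\cdot x$. Then (i) holds, $|w|\lesssim1$, and $|u|\lesssim d_v^{3/2}$. Rescaled Schauder estimates, in the interior and at the boundary, give (ii). On $\{d_p<\delta/2\}$ we have $\Lcal u=0$ and $|u|\lesssim\delta^{3/2}$. Hence $|\nabla^ku|\lesssim\delta^{3/2-k}$ on $\{d_p\le\delta/4\}$. As the $1$-jet of $u$ at $p$ vanishes, (iii) follows.
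\end{proof}

\subsection*{The main proposition}

\begin{prop}[Solvability on $M$]\label{Plin}
There is a linear map $\mathcal R:E\mapsto(\phi,w)$, with $w\in\mathcal W$, such that
\[
\Lcal_M\phi=E+w,\qquad\phi|_{\partial M}=0,\qquad\|\phi\|_{2,3/2}+|w|\lesssim\|E\|_{0,-1/2}.
\]
\end{prop}

\begin{proof}
Let $\|E\|_{0,-1/2}=1$. Lemma \ref{Lcyl} gives a solution $u_b$ of $\Lcal_bu_b=\psi(\rho/\delta)E$ on $\mathbb K_b$ with $\|u_b\|_{2,3/2}\le C$. The section $\tilde u_b=\psi(\rho/\delta)u_b$ is supported in $M_b$. The remainder $E_1=E-\sum_b\Lcal_b\tilde u_b$ has norm at most $C$ and vanishes where $\rho\le\delta$. Apply Lemma \ref{Lsheet} to $E_1$ on every sheet to obtain functions $u_v$ and an element $w\in\mathcal W$. Set
\[
\phi=\sum_b\tilde u_b+\sum_v\tilde u_v,\qquad\tilde u_v=\big(1-\psi(d_v/\delta^2)\big)u_v .
\]
Then $SE:=\Lcal_M\phi-E-w$ equals
\[
\sum_b(\Lcal_M-\Lcal_b)\tilde u_b+\sum_v(\Lcal_M-\Lcal)\tilde u_v-\sum_v\Lcal\big(\psi(d_v/\delta^2)u_v\big).
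\]
Within each sum the terms have disjoint supports. The first two sums have norm $\lesssim\delta$ by Lemma \ref{LM}. The last is supported where $\delta^2\le d_v\le2\delta^2$ and is $O_*(\delta^{-1/2})$ by \ref{Lsheet}(iii), so its norm is $\lesssim\delta^{1/2}$. Thus $\|S\|\le1/2$. We obtain $\mathcal R$ by precomposing the map just constructed with $(I+S)^{-1}$.
\end{proof}

\section{The reduced equations}

\subsection*{The nonlinear terms}
Let $M_\phi$ be parametrized by $x\mapsto x\cos\phi+\nu\sin\phi$, where $\nu$ is a local unit normal of $M$. Write its mean curvature, pulled back to $M$, as $H+\Lcal_M\phi+Q(\phi)$.

On the rescaled ball $B_x$ the displacement has $C^{2,1/2}$ norm at most $\rho(x)^{1/2}\|\phi\|_{2,3/2}$. By the bounded geometry in \ref{LM}, the rescaled mean curvature is a uniformly smooth function of the $2$-jet of a small displacement. Scaling back, we find that if $\phi$ and $\phi'$ have sufficiently small norm, then $M_\phi$ is immersed and
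\begin{equation}\label{EQ}
\|Q(\phi)-Q(\phi')\|_{0,-1/2}\le C\big(\|\phi\|_{2,3/2}+\|\phi'\|_{2,3/2}\big)\|\phi-\phi'\|_{2,3/2}.
\end{equation}

\subsection*{The reduction}

\begin{prop}[Reduction to finitely many equations]\label{Pred}
To each configuration, LD solution and choice of the $\zeta_b$ one can assign a smooth surface $\breve M=M_\phi$ with boundary $\Ccal$, and vectors $\err_b,\err_b'\in(n_b^-)^\perp$ and $\err_v\in\Kcal_v$, so that the following hold.
\begin{enumerate}
\item $\|\phi\|_{2,3/2}$, $|\err_b|$, $|\err_b'|$ and $|\err_v|$ are at most $\tau^{9/8}$.
\item The vectors, and $\breve M$ in the $C^2$ topology, depend continuously on the data and inherit their symmetries.
\item Suppose that
\begin{equation}\label{Ered}
\Mcal_b=\err_b\quad\text{and}\quad\zeta_b=\err_b'\qquad\text{for every }b.
\end{equation}
Then the mean curvature of $\breve M$ is $\chi_v\,c_v\cdot x$ on $M_v$ and zero elsewhere, where $c_v=2\pi B_v^{-1}(\err_v-f_v)$.
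\end{enumerate}
\end{prop}

\begin{proof}
Consider the equation
\[
(\phi,w)=-\mathcal R\big(H-w_0+Q(\phi)\big).
\]
By \ref{LM}(iii), \ref{Plin} and \eqref{EQ}, its first component defines a contraction of the ball $\|\phi\|_{2,3/2}\le\tau^{9/8}$. The unique fixed point satisfies $\|\phi\|_{2,3/2}+|w|\lesssim\tau^{7/6}$. The mean curvature of $M_\phi$ is $w_0+w$, so $\phi$ is smooth up to the boundary by elliptic regularity.

Denote the entries of $w$ by $c_v'$ and $c_p'$, and put
\[
\err_b=R_b^{-1}c'_{p_b^+}-c'_{p_b^-},\qquad
\err_b'=-\tfrac12\big(R_b^{-1}c'_{p_b^+}+c'_{p_b^-}\big),\qquad
\err_v=\tfrac1{2\pi}B_vc_v'.
\]
By \eqref{Emu}, the equations \eqref{Ered} say that $\mu_p=c_p'$ for all $p$. This proves (i) and (iii).

The statement on symmetries follows from uniqueness. For continuity, take a convergent sequence of data. The initial surfaces converge smoothly, and we identify them by diffeomorphisms converging to the identity. The sections $\phi$ are bounded in $C^{2,1/2}$, and the sections $(I+S)^{-1}(H-w_0+Q(\phi))$ are bounded in $C^{0,1/2}$. Along a subsequence they converge in $C^{2,1/4}$ and $C^{0,1/4}$ respectively. The integral operators and cutoffs used in \ref{Plin} pass to the limit. The limit is therefore the unique fixed point for the limiting data.
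\end{proof}

\section{The main theorems}

We use two facts about the topology of $M$. Each bridge lowers the Euler characteristic of the disjoint union of the sheets by $2$. Also, a unit normal which is close to $n_b^-$ on one end of $M_b$ is close to $-n_b^+$ on the other. Hence $M$ is orientable exactly when every cycle in the graph of sheets and bridges has even length.

\subsection*{Embedded nonorientable surfaces}

\begin{theorem}[Embedded surfaces of Euler number zero]\label{Temb}
For every sufficiently large integer $m$ there is a smooth embedded nonorientable minimal surface spanning $\Ccal$ with Euler number $0$ and Euler characteristic $5-8m$. Its area tends to $10\pi$ as $m\to\infty$.
\end{theorem}

\begin{proof}
In this proof $o(1)$ refers to $m\to\infty$ and is uniform in the parameters.

\emph{Step 1: the parameters.} For $s>0$ let $q(s)=s+\frac14\sinh2s-\frac12\coth s$. For $s_1,s_2,\lambda>0$ and $\kappa\in\R$ let
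\[
\Psi(s_1,s_2,\kappa,\lambda)=\big(\kappa-q(s_1),\ \kappa+q(s_2),\ \sinh2s_1-8\lambda,\ \sinh2s_2-2\lambda\big).
\]
The function $q$ maps $(0,\infty)$ onto $\R$, and $q'>0$. The last two components of $\Psi=0$ determine $s_1$ and $s_2$ as functions of $\lambda$ which increase from $0$ to $\infty$ with positive derivative. The first two then require $q(s_1)+q(s_2)=0$ and determine $\kappa$. So $\Psi$ has a unique zero $P_0$, and $d\Psi(P_0)$ is invertible.

Let $P=(s_1,s_2,\kappa,\lambda)$ range over a small fixed closed ball $U$ about $P_0$, and let $\omega\in[-1,1]$. Put
\[
\tau=e^{-\lambda m},\qquad\tau_1=\tau\coth s_1,\qquad\tau_2=\tfrac12\tau\coth s_2+\omega\tau^{11/10}.
\]
Thus $\Lambda=\lambda m$.

\emph{Step 2: the configuration.} The sheets are $\Sigma_0$ and two copies $\Sigma_\pm$ of $\Sph^3\cap\{x_4=0\}$, all with normal $e_4$. On them we use the coordinates
\[
x=(\sech s\cos\theta,\ \sech s\sin\theta,\ \tanh s,\ 0),
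\]
in which $\Lcal=\cosh^2s\,\widehat\Lcal$. The bridges are as follows, where $j\in\mathbb Z$.
\[
\begin{array}{c|c|c|c|c}
\text{number}&\text{lower sheet}&\text{upper sheet}&\text{position }(s,\theta)&\text{size}\\\hline
m&\Sigma_0&\Sigma_+&(s_1,\,2j\pi/m)&\tau_1\\
m&\Sigma_-&\Sigma_0&(s_1,\,(2j+1)\pi/m)&\tau_1\\
2m&\Sigma_-&\Sigma_+&(-s_2,\,j\pi/m)&\tau_2
\end{array}
\]
We take $r$ to be a small fixed multiple of $1/m$.

We impose two symmetries: the reflection $\theta\mapsto-\theta$, and the composition $T$ of $\theta\mapsto\theta+\pi/m$ with $x_4\mapsto-x_4$. The map $T$ exchanges $\Sigma_+$ and $\Sigma_-$. There are two orbits of bridges, represented by $b_1$ at $p_1=(s_1,0)$ and $b_2$ at $p_2=(-s_2,0)$. Symmetric choices of the $\zeta_b$ correspond to pairs $\zeta_{b_1},\zeta_{b_2}\in\operatorname{span}(e_1,e_3)$. The mismatches and error vectors of $b_1$ and $b_2$ lie in the same plane.

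\emph{Step 3: the LD solution.} Let $\Phi(s)$ be the continuous function which equals $1+(\kappa-s)\tanh s$ on $[-s_2,s_1]$ and is a multiple of $\tanh s$ on each complementary interval. The Wronskian $\Phi'\tanh s-\Phi\sech^2s$ is $-1$ on $(-s_2,s_1)$ and $0$ outside. Hence
\[
\widehat\Lcal\Phi=\coth s_1\,\dirac(s-s_1)+\coth s_2\,\dirac(s+s_2).
\]
Also, at $s=s_1$ and $s=-s_2$ the mean $\overline{\Phi'}$ of the one-sided derivatives satisfies
\begin{equation}\label{Emean}
\overline{\Phi'}\tanh s=\Phi\sech^2s-\tfrac12 .
\end{equation}

Let $G_{l,\sigma}$ be as in Lemma \ref{LG}, and let $W(s,\theta)=G_{m,s_1}(s,\theta)-G_{m,s_1}(s,\theta-\pi/m)$. Define
\begin{align*}
\varphi_+&=m\tau\Phi+\tau_1G_{m,s_1}+\tfrac12\tau\coth s_2\;G_{2m,-s_2}+\omega\tau^{11/10}\widetilde\varphi,\\
\varphi_-(s,\theta)&=-\varphi_+(s,\theta-\pi/m),\\
\varphi_0(s,\theta)&=-\tau_1\big(W(s,\theta)-W(-s,\theta)\big).
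\end{align*}
Here $\widetilde\varphi=\Gamma(2\pi\sum\dirac_p-\chi_+\,a\cdot x)$, where the sum is over the southern points and $a$ makes the argument orthogonal to the kernel. The sources along the parallel circles cancel. The functions are bounded near the poles and so extend across them, and $\varphi_0=0$ on $\Ccal$. This is therefore a symmetric LD solution, for some $K$ independent of $m$. The force on $\Sigma_+$ is
\begin{equation}\label{Eforce}
f_+=-2m\tanh s_2\;\omega\tau^{11/10}e_3 .
\end{equation}

We now compute the mismatch. As in Lemma \ref{Lexp}, the term containing $\widetilde\varphi$ contributes $\lesssim\tau^{11/10}$. By Lemma \ref{LG}, each function $G_{l,\sigma}$ has the value $O(\log m)$ at $p_i$, after $\log d_{p_i}$ is subtracted if it is singular there. Since $\log(2/\tau_i)=\lambda m+O(1)$, we obtain
\begin{align*}
\Mcal_{b_1}\cdot p_1&=m\tau\big(\Phi(s_1)-2\lambda\coth s_1+o(1)\big),\\
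\Mcal_{b_2}\cdot p_2&=2m\tau\big(\Phi(-s_2)-\tfrac12\lambda\coth s_2+o(1)\big).
\end{align*}
The derivatives $J_{b_i}^\pm\cdot\partial_sx$ can be computed by symmetric difference quotients in $s$. The logarithmic term in \ref{LG} is even about its own circle and has bounded derivative near the other circle. The remainder in \ref{LG} and the function $\log d_{p_i}$ each contribute $O(1)$. Therefore
\[
\Mcal_{b_1}\cdot\partial_sx=m\tau\big(\overline{\Phi'}(s_1)+o(1)\big),\qquad
\Mcal_{b_2}\cdot\partial_sx=2m\tau\big(\overline{\Phi'}(-s_2)+o(1)\big).
\]

\emph{Step 4: the fixed point.} By \eqref{Emean}, the four leading terms vanish exactly when
\begin{equation}\label{Elimit}
\Phi(s_1)=\tfrac12\cosh^2s_1=2\lambda\coth s_1,\qquad
\Phi(-s_2)=\tfrac12\cosh^2s_2=\tfrac12\lambda\coth s_2 .
\end{equation}
The differences of consecutive members of \eqref{Elimit} are nonzero multiples of the components of $\Psi$. For example, $\Phi(s_1)-\frac12\cosh^2s_1=(\kappa-q(s_1))\tanh s_1$. By \ref{Pred}(i), the equations $\Mcal_b=\err_b$ are therefore equivalent to $\Psi(P)=o(1)$.

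The vector $\err_+$ is a multiple of $e_3$ by symmetry. Since $9/8>11/10$, the equation $f_+=\err_+$ reads $\omega=o(1)$ by \eqref{Eforce}. The equations $\zeta_b=\err_b'$ read $\zeta_{b_i}/\tau=o(1)$. All the right sides are continuous in $(P,\omega,\zeta_{b_1}/\tau,\zeta_{b_2}/\tau)$.

For $U$ small and $m$ large, the map $P\mapsto P-d\Psi(P_0)^{-1}(\Psi(P)-o(1))$ sends $U$ into itself. Brouwer's theorem now gives a simultaneous solution of all these equations, and $P=P_0+o(1)$ for this solution.

In \ref{Pred}(iii) we then have $c_+=0$, and $c_-=0$ by the symmetry $T$. The function $\chi_0\,c_0\cdot x$ is invariant under $\theta\mapsto\theta+\pi/m$, whereas $T$ forces it to change sign. So $c_0=0$ too, and $\breve M$ is minimal.

\emph{Step 5: embeddedness.} The quotient $\Phi/\tanh s$ is decreasing on $(0,s_1]$ and on $[-s_2,0)$. Moreover $\Phi(0)=1$, and $\Phi(s_1),\Phi(-s_2)>0$ by \eqref{Elimit}. Thus $\Phi$ has a positive lower bound on $\R$, independent of $m$.

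By \eqref{Ered} we have $|\mu_p|\le2\tau^{9/8}$, so the graphs in \ref{dinit} have heights $\varphi_v+o(\tau)$. By Lemma \ref{LG},
\[
G_{l,\sigma}=\min\{0,\log(ld)\}+O(1),
\]
where $d$ is the distance from its singular set. Where $d\ge\delta$, the minimum is at least $-\Lambda/3$. We can now compare heights in three regions.
\begin{enumerate}
\item At distance at least $1/m$ from all bridge positions, $\varphi_\pm=\pm m\tau\Phi+O(\tau)$ and $\varphi_0=O(\tau)$.
\item Within $1/m$ of $p_1$, measure heights in units of $\tau_1\Lambda$ and ignore $o(1)$. The sheet $\Sigma_-$ has no singular point here, and its graph has height $-2$. The graph over $\Sigma_0$ has height in $[0,\frac13]$, the graph over $\Sigma_+$ has height in $[\frac53,2]$, and the bridge joining them has height in $[\frac13,\frac53]$.
\item Within $1/m$ of $p_2$, use units of $\tau_2\Lambda$. The graphs over $\Sigma_\pm$ have heights in $\pm[\frac23,1]$ and are joined by the bridge. There is no other sheet here.
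\end{enumerate}
The other bridges are images of $b_1$ and $b_2$ under symmetries. Hence $M$ is embedded, and its different graphs are separated by a fixed multiple of $m\tau$. Its bridges are catenoids of size comparable to $\tau$. It follows that two points of $M$ at distance $o(\tau)$ in $\Sph^3$ are at intrinsic distance $o(\tau)$.

The perturbation moves points by $O(\tau^{9/8})$. Two points with the same image would thus lie in an intrinsic ball of radius $o(\rho)$. On such a ball the rescaled parametrization of $\breve M$ is $C^1$ close to the inclusion of a flat disk or half-disk, so it is injective. Hence $\breve M$ is embedded.

\emph{Step 6: topology.} The surface is connected, and its Euler characteristic is $1+2+2-2\cdot4m$. The sheets $\Sigma_0,\Sigma_+,\Sigma_-$ lie on a cycle of length three, so it is nonorientable. Its inward conormal along $\Ccal$ is $e_3+o(1)$, so the Euler number is zero. Its area converges to the total area of the sheets, which is $10\pi$.
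\end{proof}

\subsection*{Immersed orientable surfaces}

\begin{theorem}[Orientable surfaces of every genus at least two]\label{Timm}
Let $g\ge2$. For every sufficiently large integer $N$ there is a smooth immersed orientable minimal surface of genus $g$ spanning $\Ccal$, with Euler number $0$ and area $(4\pi+o(1))(g+1)N$. In particular there are infinitely many such surfaces for each $g$.
\end{theorem}

\begin{proof}
Now $o(1)$ refers to $N\to\infty$ and is uniform in the parameters and in the index $j$ below. Constants may depend on $g$. Define the small number $\tau$ by $2\tau\Lambda=\pi/N$, and let $\epsilon=\Lambda^{-1/2}$. We impose the dihedral group of order $2g$ which acts on $\operatorname{span}(e_1,e_2)$, contains $x_2\mapsto-x_2$, and fixes $e_3$ and $e_4$.

\emph{Step 1: the sheets.} The first parameters are an angle $\beta\in(0,\pi/2)$ with $|g\cos\beta-1|\le1/10$, and vectors $X,Y,Z\in[-\epsilon,\epsilon]^N$ with
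\[
\textstyle\sum_jX_j=\sum_jZ_j=0,\qquad Y_1=0.
\]
Put $\uu=\sin\beta\,e_1+\cos\beta\,e_3$ and $\ww=\cos\beta\,e_1-\sin\beta\,e_3$. For $0\le j\le N$ let
\[
\alpha_j=\frac jN\alpha+\frac\pi N\sum_{i\le j}X_i,\qquad
\gamma_j=\frac\pi N\sum_{i\le j}Y_i,\qquad
\alpha_j'=\frac jN\alpha'+\frac\pi N\sum_{i\le j}Z_i,
\]
and
\[
\ell_j=\cos\alpha_j\,e_4+\sin\alpha_j\,\uu,\qquad
n_j=\cos\gamma_j\,\ell_j+\sin\gamma_j\,\ww,\qquad
n_j'=\cos\alpha_j'\,e_4-\sin\alpha_j'\,e_3 .
\]
Here $\alpha=\pi+\arcsin(\tan\gamma_N\cot\beta)$, which makes $n_N\cdot e_1=0$, and $\alpha'$ is the angle near $\pi$ for which $n_N'=n_N$. Both angles are $\pi+O(\epsilon)$.

The \emph{side necklace} is the sequence of sheets with normals $n_0,\dots,n_N$, and the \emph{axial necklace} is the sequence with normals $n_0',\dots,n_N'$. We take the axial necklace and the $g$ rotated copies of the side necklace. All of them begin with the same sheet $\Sigma_0$ and end with the same great sphere, whose normal is $n_N$. They share no other sheets.

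\emph{Step 2: the bridges.} Consecutive sheets are joined by one bridge. In the side necklaces its upper sheet is the one with even index. In the axial necklace its upper sheet is the one with odd index. Define $\tau_b>0$ and $p_b^-$ by
\begin{equation}\label{Etb}
\tau_bp_b^-=\frac{D_b}{2\Lambda}+\tau\xi_b,\qquad\xi_b\in(n_b^-)^\perp,\quad|\xi_b|\le\Lambda^{-2/3}.
\end{equation}
The remaining parameters are symmetric choices of the $\xi_b$ and $\zeta_b$. Using continuous orthonormal frames for them, we identify the whole parameter set with a compact convex set.

Since $|D_b|=(1+o(1))\pi/N$, we have $\tau_b=(1+o(1))\tau$. The two points on an intermediate sheet are almost antipodal. The points on $\Sigma_0$ are close to $e_3$ and to the $g$ rotated copies of $\uu$, all of which lie in the open hemisphere. The points on the last sheet are close to the same points or to their antipodes. So \ref{dconf} holds with $r$ and $K$ independent of $N$.

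Let $\varphi_v$ be the image under $\Gamma$ of the right side of \eqref{ELD}. As $r$ is fixed, the $1$-jet of $\varphi_v-\tau_p\log d_p$ at $p$ is $O(\tau)$. Hence $J_b^\pm=\mp\Lambda\tau_bp_b^\pm+O(\tau)$, and \eqref{Etb} gives $\Mcal_b=-2\Lambda\tau\xi_b+O(\tau)$. The equations \eqref{Ered} therefore take the form
\begin{equation}\label{Exi}
\xi_b=O(\Lambda^{-1}),\qquad\zeta_b=O(\tau^{9/8}).
\end{equation}

\emph{Step 3: the fluxes.} Consider on $\breve M$ the image of the waist of the $j$th bridge of the side necklace. Let $\eta$ be its unit conormal pointing towards the $j$th sheet, and define
\[
F_j=\frac1{2\pi\tau}\oint x\wedge\eta\ \in\ {\textstyle\bigwedge^2}\R^4 .
\]
Define $F_j'$ in the same way for the axial necklace. By \ref{dcat} and \ref{Pred}(i), up to relative errors $O(\tau^{1/2})$ the curve has length $2\pi\tau_b$, and $x=p_b^-$ and $\eta=\pm n_b^-$ along it. The sign is positive when the $j$th sheet is the upper one. In either case \eqref{Etb} gives
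\[
F_j=\frac N\pi\,n_{j-1}\wedge n_j+o(\epsilon),\qquad F_j'=\frac N\pi\,n'_{j-1}\wedge n'_j+o(\epsilon).
\]
Since $\gamma_j=O(\epsilon)$ and $\gamma_0=\gamma_1=0$, it follows that
\begin{align}
F_j\cdot(e_4\wedge\uu)&=\alpha/\pi+X_j+o(\epsilon),\label{EF1}\\
F_j'\cdot(e_3\wedge e_4)&=\alpha'/\pi+Z_j+o(\epsilon),\label{EF2}\\
(F_j-F_1)\cdot(\ell_{j-1}\wedge\ww)&=Y_j+o(\epsilon),\label{EF3}\\
(gF_1+F_1')\cdot(e_4\wedge e_3)&=g\cos\beta-1+O(\epsilon).\label{EF4}
\end{align}

We require that the left sides of \eqref{EF1} and \eqref{EF2} equal their averages over $j$, and that the left sides of \eqref{EF3} and \eqref{EF4} vanish. These requirements take the form
\[
X_j=o(\epsilon),\qquad Z_j=o(\epsilon),\qquad Y_j=o(\epsilon),\qquad g\cos\beta-1=O(\epsilon).
\]
The right sides are continuous in the parameters and satisfy the linear constraints imposed on $X,Y,Z$. Together with \eqref{Exi}, they define a continuous map of the parameter set into itself. Brouwer's theorem gives a solution.

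\emph{Step 4: minimality.} For this solution \ref{Pred}(iii) applies, and we must show that every $c_v$ vanishes. Cut $\breve M$ along all the waists. On a surface in $\Sph^3$ with mean curvature vector $\mathbf H$ we have $\Delta x=\mathbf H-2x$. By the divergence theorem, the outward flux of the piece containing $M_v$ is
\begin{equation}\label{Ebal}
\oint x\wedge\eta=\int x\wedge\mathbf H=(B_vc_v)\wedge n_v+o(1)|c_v|.
\end{equation}
The second equality holds because $\breve M$ is $C^1$ close to $\Sigma_v$ on the support of $\chi_v$. On $\Sigma_0$ it also uses the dihedral symmetry.

Consider the $j$th sheet of the side necklace, $1\le j<N$, and suppose inductively that $F_j=F_1$. The left side of \eqref{Ebal} is $2\pi\tau(F_{j+1}-F_1)$. By Step 3 it is orthogonal to $e_4\wedge\uu$ and to $\ell_j\wedge\ww$. These two bivectors are within $o(1)$ of an orthonormal basis of the plane $\{a\wedge n_j:a\perp n_j,\ a\perp e_2\}$. By symmetry this plane contains $(B_vc_v)\wedge n_j$. Hence $|B_vc_v|\le o(1)|c_v|$, so $c_v=0$ and $F_{j+1}=F_1$. This completes the induction.

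On the remaining sheets, symmetry makes $(B_vc_v)\wedge n_v$ a multiple of $e_3\wedge e_4$. It suffices to show that this component of the flux vanishes. For the intermediate sheets of the axial necklace this is the requirement on \eqref{EF2}. For $\Sigma_0$ it is the requirement on \eqref{EF4}: the boundary $\Ccal$ contributes nothing, since $x_3=x_4=0$ there. For the last sheet it follows from the same requirement, because $F_N=F_1$ and $F_N'=F_1'$. Thus $\breve M$ is minimal.

\emph{Step 5: topology.} The graph of sheets and bridges consists of $g+1$ paths of length $N$ with common endpoints. All its cycles have even length, so $\breve M$ is orientable. There are $(g+1)(N-1)+1$ spheres, one hemisphere and $(g+1)N$ bridges. The Euler characteristic is therefore $1-2g$, and the area is as stated. The inward conormal along $\Ccal$ is again $e_3+o(1)$, so the Euler number is zero.
\end{proof}

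\appendix
\section{The model operator on the cylinder}

We work on $\R\times\Sph^1$ with the operator $\widehat\Lcal$ of \eqref{ELhat}. For $k\ge2$ the functions $(k\pm\tanh s)e^{\mp ks}$ solve $u''+(2\sech^2s-k^2)u=0$. The Green's function of this equation is therefore
\begin{equation}\label{Egk}
\mathcal G_k(s,\sigma)=-\frac{(k+\tanh s_>)(k-\tanh s_<)}{2k(k^2-1)}\,e^{-k|s-\sigma|},
\end{equation}
where $s_>=\max(s,\sigma)$ and $s_<=\min(s,\sigma)$.

\begin{lemma}[Solvability on the catenoid]\label{Lcyl}
The operator $\widehat\Lcal$ has a bounded right inverse from $(\cosh s)^{3/2}C^{0,1/2}$ to $(\cosh s)^{3/2}C^{2,1/2}$. It commutes with $s\mapsto-s$ and with the isometries of $\Sph^1$.
\end{lemma}

\begin{proof}
Let $|f|\le e^{3|s|/2}$, and expand $f$ in a Fourier series in $\theta$. In the modes of order $0$ and $1$ solve the ordinary differential equation with zero Cauchy data at $s=0$. The homogeneous solutions are $\tanh s$ and $1-s\tanh s$ in order $0$, and $\sech s$ and $\sinh s+s\sech s$ in order $1$. For $\sigma$ between $0$ and $s$, the kernel in the variation of constants formula is at most $Ce^{|s-\sigma|}$. These modes of the solution are thus at most $Ce^{3|s|/2}$.

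In order $k\ge2$ use \eqref{Egk}. Since $|\mathcal G_k|\le\frac3{2k}e^{-k|s-\sigma|}$, the solution is at most $Ck^{-2}e^{3|s|/2}$. Summing over $k$ gives the weighted $C^0$ bound, and Schauder estimates complete the proof.
\end{proof}

\begin{lemma}[Equally spaced singularities]\label{LG}
For each integer $l\ge2$ and each $\sigma\in\R$ there is a function $G_{l,\sigma}$, even and $2\pi/l$-periodic in $\theta$ and depending continuously on $\sigma$, such that
\[
\widehat\Lcal G_{l,\sigma}=2\pi\sum_{j=1}^l\dirac_{(\sigma,2\pi j/l)}-l\,\dirac(s-\sigma).
\]
Moreover, the difference
\[
G_{l,\sigma}-\log\big|1-e^{-l|s-\sigma|+il\theta}\big|
\]
is bounded and Lipschitz, with absolute constants.
\end{lemma}

\begin{proof}
The prescribed source equals $2l\,\dirac(s-\sigma)\sum_{j\ge1}\cos jl\theta$, so we take
\[
G_{l,\sigma}=2l\sum_{j\ge1}\mathcal G_{jl}(s,\sigma)\cos jl\theta.
\]
With $k=jl$, the logarithm equals $-\sum_{j\ge1}j^{-1}e^{-k|s-\sigma|}\cos k\theta$. By \eqref{Egk} the difference is
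\[
-\sum_{j\ge1}\frac{k|\tanh s-\tanh\sigma|+1-\tanh s\tanh\sigma}{j(k^2-1)}\,e^{-k|s-\sigma|}\cos k\theta .
\]
Since $|\tanh s-\tanh\sigma|\le|s-\sigma|$, the $j$th term is at most $C/(jk^2)$ and has Lipschitz constant at most $C/(jk)$. Both bounds are summable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} F.~J. Almgren, Jr., \emph{Some interior regularity theorems for minimal surfaces and an extension of Bernstein's theorem}, Ann. of Math. \textbf{84} (1966).

\bibitem{BK1} J.~Bernstein and D.~Ketover, \emph{Minimal equatorial fillings}, arXiv:2609.26701.

\bibitem{BK2} J.~Bernstein and D.~Ketover, \emph{On the Willmore energy of M\"obius bands}, arXiv:2609.26745.

\bibitem{BK3} J.~Bernstein and D.~Ketover, \emph{Minimal equatorial fillings of low index}, arXiv:2610.00247.

\bibitem{HS} R.~Hardt and L.~Simon, \emph{Boundary regularity and embedded solutions for the oriented Plateau problem}, Ann. of Math. \textbf{110} (1979).

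\bibitem{HK} M.~Haskins and N.~Kapouleas, \emph{Special Lagrangian cones with higher genus links}, Invent. Math. \textbf{167} (2007).

\bibitem{K91} N.~Kapouleas, \emph{Compact constant mean curvature surfaces in Euclidean three-space}, J. Differential Geom. \textbf{33} (1991).

\bibitem{K17} N.~Kapouleas, \emph{Minimal surfaces in the round three-sphere by doubling the equatorial two-sphere, I}, J. Differential Geom. \textbf{106} (2017).

\bibitem{KM} N.~Kapouleas and P.~McGrath, \emph{Free boundary minimal annuli immersed in the unit 3-ball}, arXiv preprint, December 2022.

\bibitem{KMgen} N.~Kapouleas and P.~McGrath, \emph{Generalizing the linearized doubling approach, I: General theory and new minimal surfaces and self-shrinkers}, Camb. J. Math. \textbf{11} (2023).

\bibitem{KW} N.~Kapouleas and D.~Wiygul, \emph{Free-boundary minimal surfaces with connected boundary in the 3-ball by tripling the equatorial disc}, arXiv:1711.00818.

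\bibitem{KKS} N.~Korevaar, R.~Kusner and B.~Solomon, \emph{The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. \textbf{30} (1989).

\bibitem{La} H.~B. Lawson, Jr., \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. \textbf{92} (1970).

\bibitem{Lo} R.~L\'opez, \emph{Constant mean curvature disks with circular boundary in the 3-sphere and in hyperbolic space}, arXiv:2609.39790.

\bibitem{Ot} T.~Otsuki, \emph{Minimal hypersurfaces in a Riemannian manifold of constant curvature}, Amer. J. Math. \textbf{92} (1970).

\bibitem{Wi} D.~Wiygul, \emph{Minimal surfaces in the 3-sphere by stacking Clifford tori}, J. Differential Geom. \textbf{114} (2020).

\end{thebibliography}

\end{document}
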